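# Strassen's invariance principle for random fields under the optimal mixing condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the almost sure invariance principle, and hence the law of the iterated logarithm, for stationary random fields on $\mathbb Z^d$ under the mixing condition of Dedecker's central limit theorem. This condition only involves the dependence between one site and the distant sites, and we show that it cannot be weakened. The proof uses nothing more than a bound on conditional means. It therefore also covers conditionally centered fields, such as pseudo-likelihood scores of Markov fields at any temperature. The argument combines martingales along a random dyadic order, a localized symmetrization, and a Skorokhod embedding.

## 1. Introduction

Consider a strictly stationary real random field $(X_t)_{t\in\mathbb Z^d}$ with $\mathbb EX_0^2<\infty$, and write $S(A)=\sum_{t\in A}X_t$ for finite $A$. We study the almost sure fluctuations of $S$ over boxes. Let $|t|$ be the supremum norm, and put
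$$\mathcal G_{t,m}=\sigma(X_u:|u-t|\ge m),\qquad Q(u)=\inf\{x\ge0:\mathbb P(|X_0|>x)\le u\}.$$
Our assumption limits how well the mean of one site can be predicted from far away.

**Assumption (P).** There is a nonincreasing sequence $a(m)\in[0,1]$ such that
$$\theta(m):=\|\mathbb E[X_0\mid\mathcal G_{0,m}]\|_1\le4\int_0^{a(m)}Q\quad(m\ge1),\qquad \sum_{m\ge1}m^{d-1}\int_0^{a(m)}Q^2<\infty .$$

**Remark 1.** Let $\alpha(m)$, often denoted $\alpha_{1,\infty}(m)$, be the supremum of $|\mathbb P(A\cap B)-\mathbb P(A)\mathbb P(B)|$ over $A\in\sigma(X_0)$ and $B\in\mathcal G_{0,m}$. By the covariance inequality of Rio (1993), a centered field satisfies (P), with $a=\alpha$, as soon as
$$\sum_{m\ge1}m^{d-1}\int_0^{\alpha(m)}Q^2<\infty. \tag{1}$$
The formulation through conditional means is that of Dedecker and Doukhan (2003).

**Remark 2.** Assumption (P) also holds if $\theta(m)=0$ for some $m$. Such *conditionally centered* fields need not be mixing or ergodic.

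Dedecker (1998), improving on Bolthausen (1982), proved the central limit theorem under (1). For sequences, the analogous condition of Doukhan, Massart and Rio (1994) also gives the almost sure invariance principle of Strassen (1964), by a theorem of Rio (1995). For $d\ge2$, the known almost sure results need stronger hypotheses. To our knowledge, even the law of the iterated logarithm for bounded fields was open under (1).

We prove Strassen's principle under (P) in every dimension. The difficulty is that (P) gives no rate of decorrelation for products $X_sX_t$. Variances of block sums can therefore be random and unevenly spread in space, which prevents the usual coupling and chaining arguments.

Section 2 states the results and proves optimality. Section 3 compares them with earlier work. Section 4 proves the main theorem.

## 2. Main results

We write $[n]=\{1,\dots,n\}$, and $[k]=\prod_i[k_i]$ for a vector $k$. Let $\mathcal I$ be the shift-invariant $\sigma$-algebra of the field. Up to null sets it is contained in every $\mathcal G_{t,m}$ (Georgii, 2011, Proposition 14.9).

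A *dyadic system* is a sequence $\omega=(\omega_k)_{k\ge0}$ with $\omega_k\in(\mathbb Z/2^k\mathbb Z)^d$ and $\omega_{k+1}\equiv\omega_k \bmod 2^k$. Its cubes of level $k$ are the sets $u+[2^k]^d$ with $u\equiv\omega_k \bmod 2^k$. The uniform law $d\omega$ on dyadic systems is invariant and ergodic under translations. The word "dyadic" alone refers to $\omega=0$.

**Theorem 1.** Assume (P). The series $\eta=\sum_t\mathbb E[X_0X_t\mid\mathcal I]$ converges absolutely almost surely, and $\eta\ge0$. On an extension of the probability space there are i.i.d. standard Gaussian variables $(Z_t)_{t\in\mathbb N^d}$, independent of $\eta$, such that
$$\max_{k\in[n]^d}\Big|\sum_{t\in[k]}\big(X_t-\sqrt\eta\,Z_t\big)\Big|=o\big(\sqrt{n^d\log\log n}\big)\quad\text{a.s.}$$

**Corollary 2.** Under (P),
$$\limsup_{n\to\infty}\frac{\pm S([n]^d)}{\sqrt{2n^d\log\log n}}=\sqrt\eta\quad\text{a.s.}$$
This applies to a centered field in each of the following cases:

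- $X_0$ is bounded and $\sum m^{d-1}\alpha(m)<\infty$;
- $\mathbb E|X_0|^{2+\delta}<\infty$ and $\sum m^{d-1}\alpha(m)^{\delta/(2+\delta)}<\infty$;
- $\mathbb EX_0^2<\infty$ and $\theta(m)=0$ for some $m$.

*Proof.* The sums of $Z$ over the cubes $[n]^d$ have the law of a Brownian motion at the times $n^d$, and $(n+1)^d/n^d\to1$. They thus obey the law of the iterated logarithm, which Theorem 1 transfers to $S$. The three cases follow from Remarks 1 and 2 and Hölder's inequality. ∎

Condition (1) is optimal for every mixing rate and every tail.

**Proposition 3.** Let $a(m)\in[0,1]$ decrease to $0$. Let $Q$ be the quantile function of a nonnegative square integrable variable, and suppose $\sum m^{d-1}\int_0^{a(m)}Q^2=\infty$. There is a stationary, ergodic, symmetric field with $\alpha(m)\le a(m)$, whose quantile function is at most $Q$, and for which
$$\ell(X):=\limsup_n\frac{|S([n]^d)|}{\sqrt{2n^d\log\log n}}=\infty\quad\text{a.s.}$$

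*Proof.* Put $a_k=a(2^k)/2$ and $I_k=(a_{k+1},a_k]$. Since $\int_0^{a/2}Q^2\ge\frac12\int_0^aQ^2$, summation by parts gives $\sum_k2^{kd}\int_{I_k}Q^2=\infty$.

Draw a uniform dyadic system $\omega$. Independently, mark each of its cubes $c$ with a fair sign $\varepsilon_c$ and a uniform variable $V_c\in(0,1)$. A cube of level $k$ is *active* if $V_c\in I_k$. Almost surely, each site lies in finitely many active cubes. Put $X_t=\varepsilon_cQ(V_c)$, where $c$ is the largest active cube containing $t$, and put $X_t=0$ if there is none. The $I_k$ are disjoint, so the quantile function of $|X_0|$ is at most $Q$.

Define $X_0'$ in the same way from the cubes of side at most $m$ that contain $0$. It is independent of $\mathcal G_{0,m}$, and $\mathbb P(X_0\ne X_0')\le a(m)$. Hence $\alpha(m)\le a(m)$.

Given $\omega$, an invariant event is a tail event of the marks, up to null sets. By Kolmogorov's law and the ergodicity of $\omega$, the field is ergodic. Likewise $\ell(X)$ is almost surely a function of $\omega$.

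Let $\widetilde X$ be obtained by reversing the signs of all cubes of level greater than $K$. It has the same conditional law as $X$ given $\omega$, so $\ell(\widetilde X)=\ell(X)$ a.s. The field $X^K=(X+\widetilde X)/2$ is ergodic by the same argument, and it has $\theta(2^K)=0$. With probability at least $1/2$, no active cube contains a given site. Therefore
$$\eta_K=\sum_t\mathbb E[X_0^KX_t^K]\ge\frac12\sum_{k\le K}2^{kd}\int_{I_k}Q^2\longrightarrow\infty .$$
By Corollary 2, $\sqrt{\eta_K}=\ell(X^K)\le\ell(X)$ for every $K$. ∎

## 3. Discussion and comparison to known results

### 3.1. Mixing random fields

Berkes and Morrow (1981) prove a strong invariance principle, with a polynomial error, away from the coordinate hyperplanes. They assume a moment of order $2+\delta$ and a polynomial mixing rate between two *arbitrary* sets of sites. For stationary fields with $d\ge2$, this form of mixing already forces maximal correlations to vanish (Bradley, 1993). Laws of the iterated logarithm under other multi-site mixing conditions are due to Neaderhouser (1978), Deo and Wong (1980), and Schmuland and Sun (2004). Theorem 1 gives no polynomial error, but it uses a single-site coefficient and the minimal summability condition.

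Strong approximations are also known for associated fields (Balan, 2005), under Lipschitz covariance inequalities (Bulinski and Shashkin, 2006), and for functions of i.i.d. fields (Bonnerjee and Karmakar, 2026). We use none of these structures.

Theorem 1 concerns all boxes inside a growing cube. Limits over unrestricted rectangles need extra logarithmic moments even for i.i.d. fields (Wichura, 1973), and we do not treat them.

### 3.2. Sequences

The theorem of Rio (1995) was extended to weaker coefficients by Dedecker, Gouëzel and Merlevède (2010) and by Dedecker, Doukhan and Merlevède (2012). These results condition on the past only, whereas $\mathcal G_{t,m}$ is two-sided, as is usual for fields. Our contribution is therefore for $d\ge2$.

### 3.3. Conditionally centered fields

Let $(\sigma_t)$ be a stationary Markov field of finite range, and let $f$ be a square integrable local function. The field
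$$X_t=f(\sigma_{t+\cdot})-\mathbb E[f(\sigma_{t+\cdot})\mid\sigma_u,\ u\ne t]$$
is local, so $\theta(m)=0$ for large $m$. Pseudo-likelihood scores have this form. Their asymptotic normality is due to Guyon and Künsch (1992) and Comets and Janžura (1998). Almost sure upper bounds, uniform over growing neighborhoods, appear in Csiszár and Talata (2006). Corollary 2 gives the exact almost sure constant for a fixed $f$, whether or not there is a phase transition.

### 3.4. Tools from earlier work

The quantile truncation in Lemma 4 is Rio's method. The total order in which dyadic cubes are intervals is known as Morton's order. Its use to extract martingales from a field, after sites near the cube boundaries are removed, is taken from Blanchard, Carpentier and Zadorozhnyi (2023), who prove moment inequalities under $L^p$ projective conditions. Invariant random orders appear in Kieffer (1975). Comparison with Rademacher sums through a random partition appears in Bryc and Smoleński (1993). The dyadic decomposition of boxes is that of Rademacher and Menshov.

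## 4. Proof of main result

We cut a large cube into cells, remove a thin frame from each cell, and list the cells in dyadic order. The remaining sums are close to martingale differences, which we embed in a Brownian motion. Read along the same order, this Brownian motion defines the Gaussian field. Two estimates are needed.

- The quadratic variation must converge almost surely. We dominate its long-range part by a stationary field and apply the ergodic theorem. The dominating field has to be adapted, which we arrange with a *random* dyadic order (Section 4.3).
- Frames and thin slabs must be negligible, uniformly over boxes. We compare with Rademacher sums. The ergodic theorem gives no rate, so we localize this comparison by observing a random half of the cells first (Section 4.4).

### 4.1. Truncation and choice of scales

We may assume that $X_0$ is not almost surely zero. From now on
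$$N=2^{nd},\qquad\Lambda_n=[2^n]^d,\qquad\lambda_n=\sqrt{N\log n},$$
the integer $n$ is large, and we often omit it as an index. Constants $C$ depend only on $d$ and on the law of the field.

**Lemma 4.** There are integers $q_n\ge1$, powers of two $p_n$, and levels $M_n\to\operatorname{ess\,sup}|X_0|$ with the following property. If $b_n=p_n^dM_n$ and $\gamma_n=\theta(q_n)+\mathbb E(|X_0|-M_n)_+$, then
$$\frac{p_n}{q_n}\to\infty,\qquad\frac N{b_n^2\log n}\to\infty,\qquad\sum_n\frac{N\gamma_n}{\lambda_n}<\infty. \tag{2}$$

*Proof.* Put $\kappa(u)=\min\{m\ge1:a(m)\le u\}$ and $R=\kappa^dQ$. These functions are nonincreasing and right-continuous, and we extend them to $u=0$ by their limits. Since
$$\kappa(u)^d=1+\sum_{m\ge1}\big((m+1)^d-m^d\big)\mathbf 1_{\{u<a(m)\}},$$
Assumption (P) gives $\int_0^1RQ<\infty$.

Fix $K\ge1$. Put $x_n=K^{-d-1}N/\lambda_n$ and $u_n=\inf\{u:R(u)\le x_n\}$, and take $q_n=\kappa(u_n)$ and $M_n=Q(u_n)$. Then $q_n^dM_n\le x_n$, and
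$$\gamma_n\le5\int_0^{u_n}Q=5\int_0^1Q\,\mathbf 1_{\{R>x_n\}}.$$
As $x_n$ grows geometrically, $\sum_nx_n\gamma_n\le C\int RQ<\infty$.

So the series in (2) converges for each fixed $K$. It still converges, and $x_n\to\infty$, if $K=K_n\to\infty$ slowly enough. Then $u_n\to0$, which gives the limit of $M_n$. Let $p_n$ be the least power of two not below $K_nq_n$. Then $b_n\le2^dK_n^{-1}N/\lambda_n$, and (2) follows. ∎

In particular $p=o(2^n)$ and $\sum_n b_n\gamma_n<\infty$. A *cell* is a dyadic cube of side $p$ in $\Lambda_n$. At scale $n$ we use the truncated field $Y_t=(X_t\wedge M)\vee(-M)$ and write $Y(A)=\sum_{t\in A}Y_t$. It satisfies
$$\|\mathbb E[Y_t\mid\mathcal H]\|_1\le\gamma\qquad\text{whenever }\mathcal H\subset\mathcal G_{t,q}. \tag{3}$$
By (2), nonnegative variables of mean at most $N\gamma$ are $o(\lambda_n)$ almost surely. For example,
$$\sum_{t\in\Lambda_n}|X_t-Y_t|=o(\lambda_n)\quad\text{a.s.} \tag{4}$$

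For integers $r\ge0$, define the stationary fields
$$h_t^r=\sum_{|s-t|\le r}|X_sX_t|,\qquad v_t^r=\sum_{|s-t|>r}\big|X_s\,\mathbb E[X_t\mid\mathcal G_{t,|s-t|}]\big| .$$

**Lemma 5.** We have $\mathbb Ev_0^0<\infty$, and the series defining $\eta$ converges absolutely almost surely.

*Proof.* Let $|s|=m$ and $a=a(m)$. If $a=0$, the term of index $s$ vanishes. Otherwise, split $|X_s|$ at the level $Q(a)$. Since $X_s$ is $\mathcal G_{0,m}$-measurable, the Hardy–Littlewood inequality gives
$$\mathbb E\big|X_s\mathbb E[X_0\mid\mathcal G_{0,m}]\big|\le Q(a)\theta(m)+\mathbb E\big[(|X_s|-Q(a))_+|X_0|\big]\le5\int_0^aQ^2 .$$
This is summable over $s$. For the second claim, use $\mathcal I\subset\mathcal G_{0,m}$. ∎

We use the multiparameter ergodic theorem (Krengel, 1985, Chapter 6) in the following form. Let $(W_t)$ be an integrable stationary function of the field, and let $D_n=2^{n-J}j+[2^{n-J}]^d$ with $J$ and $j$ fixed. Then
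$$N^{-1}\sum_{t\in D_n}W_t\to2^{-Jd}\,\mathbb E[W_0\mid\mathcal I]\quad\text{a.s.}$$
Say that deterministic sets $\Gamma_n\subset\Lambda_n$ have *density at most $\delta$* if $\limsup|\Gamma_n|/N\le\delta$. For such sets and every $K>0$,
$$\limsup N^{-1}\sum_{t\in\Gamma_n}h_t^r\le K\delta+\mathbb E[(h_0^r-K)_+\mid\mathcal I]\quad\text{a.s.} \tag{5}$$

Finally, a dyadic system $\omega$ defines an order $\prec_\omega$. To compare two sites, take the smallest cube containing both and order its $2^d$ children lexicographically. This order is total on $\mathbb Z^d$ for almost every $\omega$, and total on $\mathbb N^d$ for $\omega=0$. Every cube of $\omega$ is an interval of it.

### 4.2. Gaussian coupling and main step

A *pattern* is a deterministic family $A=(A_c)$ of subsets $A_c\subset c$, indexed by the cells. It is *thin* if $|A_c|\le p^d/n$ for all $c$. Put
$$F_r(A)=\sum_c\ \sum_{s,t\in A_c,\ |s-t|>r}Y_sY_t .$$
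The next two propositions are proved in Sections 4.3 and 4.4.

**Proposition 6.** There are random variables $\tau_r$, decreasing to $0$ almost surely, with the following property. If $\mathcal A_n$ consists of $O(n^d)$ arbitrary patterns and $O(N^2)$ thin patterns, then
$$\limsup_nN^{-1}\max_{A\in\mathcal A_n}|F_r(A)|\le\tau_r\quad\text{a.s.}$$

**Proposition 7.** There are random variables $\Psi(\delta)$, tending to $0$ almost surely as $\delta\to0$, with the following property. If $(\Gamma_n)$ has density at most $\delta$, then
$$\limsup_n\lambda_n^{-1}\max_{k\in\Lambda_n}|S(\Gamma_n\cap[k])|\le\Psi(\delta)\quad\text{a.s.}$$

*Proof of Theorem 1.* Order $\mathbb N^d$ by $\prec_0$, and let $\operatorname{rk}(t)\ge1$ be the rank of $t$. Then $\Lambda_n=\{\operatorname{rk}\le N\}$. For $n\ge n_0$, the shell $\Lambda_n\setminus\Lambda_{n-1}$ is a union of cells of scale $n$. List all these cells in increasing order as $c_1,c_2,\dots$.

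For a cell $c_j$ of shell $n$, let its *core* $c_j^\circ$ consist of the sites at distance at least $q_n$ from the complement of $c_j$. Using the truncation of scale $n$, put
$$U_j=Y(c_j^\circ),\qquad\mathcal F_j=\mathcal I\vee\sigma(X_t:t\in c_1\cup\dots\cup c_j),\qquad\xi_j=U_j-\mathbb E[U_j\mid\mathcal F_{j-1}].$$
The $\xi_j$ are martingale differences, and $|\xi_j|\le2b_n$ in shell $n$. By (3),
$$\sum_{c_j\text{ in shell }n}|U_j-\xi_j|=o(\lambda_n)\quad\text{a.s.} \tag{6}$$

*Step 1: sums over macroscopic cubes.* Fix $J\ge1$, and let $D_n$ be a dyadic cube of side $2^{n-J}$ in shell $n$, in a fixed relative position. We claim that almost surely
$$S(D_n)=\sum_{c_j\subset D_n}\xi_j+o(\lambda_n),\qquad\sum_{c_j\subset D_n}\xi_j^2=\eta|D_n|+o(N). \tag{7}$$

The sites of $D_n$ outside the cores have density $0$, because $q/p\to0$. By Proposition 7 their sum is $o(\lambda_n)$. With (4) and (6), this gives the first relation.

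For the second, (6) gives $\sum|\xi_j^2-U_j^2|\le3b\sum|U_j-\xi_j|=o(N)$. Let $A$ be the pattern of the cores in $D_n$. Then $\sum U_j^2$ equals $F_r(A)$ plus the sum of $Y_sY_t$ over the pairs in a common core with $|s-t|\le r$.

In this last sum we may replace $Y$ by $X$ at a cost $o(N)$, by the Cauchy–Schwarz inequality. Indeed $\sum_{\Lambda_n}(X_t-Y_t)^2=o(N)$, by the ergodic theorem and the limit of $M_n$. The sites of $D_n$ whose $r$-neighborhood is not inside a core have density $0$, so by (5) they contribute $o(N)$. The ergodic theorem and Proposition 6 now give
$$\limsup_nN^{-1}\Big|\sum_{c_j\subset D_n}U_j^2-|D_n|\sum_{|s|\le r}\mathbb E[X_0X_s\mid\mathcal I]\Big|\le\tau_r .$$
Letting $r\to\infty$ proves (7), and also shows that $\eta\ge0$.

*Step 2: embedding.* Given $\eta$, the $\xi_j$ are still martingale differences. Apply the Skorokhod embedding (Hall and Heyde, 1980, Theorem A.1) under this conditional law. The construction is measurable in the law. On an extension of the space, we thus obtain a Brownian motion $B$ independent of $\eta$, a filtration $(\mathcal H_j)$, and adapted variables $\zeta_j\ge0$ and $\xi_j$ such that
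$$\xi_1+\dots+\xi_j=B(\zeta_1+\dots+\zeta_j),$$
$$\mathbb E[\zeta_j\mid\mathcal H_{j-1}]=\mathbb E[\xi_j^2\mid\mathcal H_{j-1}],\qquad\mathbb E[\zeta_j^i\mid\mathcal H_{j-1}]\le2\,i!\,\mathbb E[\xi_j^{2i}\mid\mathcal H_{j-1}].$$

Let $0<\varepsilon\le1/64$, and for $c_j$ in shell $n$ put $\Delta_j=\pm(\zeta_j-\xi_j^2)-64\varepsilon\xi_j^2$. Then $|\Delta_j|\le\zeta_j+2\xi_j^2$, so for $i\ge2$,
$$\mathbb E[|\Delta_j|^i\mid\mathcal H_{j-1}]\le i!\,(32b^2)^{i-1}\,\mathbb E[\xi_j^2\mid\mathcal H_{j-1}].$$
Expanding the exponential gives $\mathbb E[\exp(\varepsilon\Delta_j/b^2)\mid\mathcal H_{j-1}]\le1$. With sums taken over $c_j\subset D_n$, it follows that
$$\mathbb P\Big(\Big|\sum(\zeta_j-\xi_j^2)\Big|>64\varepsilon\sum\xi_j^2+\varepsilon N\Big)\le2e^{-\varepsilon^2N/b^2}.$$
This is summable by (2). As $\varepsilon$ is arbitrary, (7) yields
$$\sum_{c_j\subset D_n}\zeta_j=\eta|D_n|+o(N)\quad\text{a.s.} \tag{8}$$

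*Step 3: the Gaussian field.* On $\{\eta>0\}$, put
$$Z_t=\eta^{-1/2}\big(B(\eta\operatorname{rk}(t))-B(\eta(\operatorname{rk}(t)-1))\big).$$
On $\{\eta=0\}$, use the same formula with $1$ in place of $\eta$. These variables are i.i.d. standard Gaussian and independent of $\eta$.

Fix $J$. A dyadic cube $D\subset\Lambda_n$ of side $2^{n-J}$ is an interval of ranks $(m,m']$. It is either $\Lambda_{n-J}$, which is a union of shells, or a cube as in Step 1 for one of the last $J$ shells. Add up (7) and (8) over cubes and over shells, whose sizes grow geometrically. We obtain
$$S(D)=B(T')-B(T)+o(\lambda_n),\qquad T=\eta m+o(N),\quad T'=\eta m'+o(N).$$
For all $K,\varepsilon>0$, the reflection principle and the Borel–Cantelli lemma give
$$\limsup_n\lambda_n^{-1}\sup\{|B(s)-B(s')|:s,s'\le KN,\ |s-s'|\le\varepsilon N\}\le C\sqrt\varepsilon\quad\text{a.s.}$$
Writing $Z(D)=\sum_{t\in D}Z_t$, we conclude that $S(D)-\sqrt\eta\,Z(D)=o(\lambda_n)$ for each of the $2^{Jd}$ cubes $D$.

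*Step 4: arbitrary boxes.* For $k\in\Lambda_n$, round each coordinate down to a multiple of $2^{n-J}$ to obtain $k'$. The box $[k']$ is a union of cubes from Step 3. The set $[k]\setminus[k']$ is a disjoint union of at most $d$ sets $\Gamma\cap[k'']$, where $\Gamma$ is one of the $d2^J$ dyadic slabs of thickness $2^{n-J}$ in $\Lambda_n$.

Apply Proposition 7 to $X$, and also to $Z$ extended to an i.i.d. field on $\mathbb Z^d$, for which we write $\Psi_Z$. This gives
$$\limsup_n\lambda_n^{-1}\max_{k\in\Lambda_n}\big|S([k])-\sqrt\eta\,Z([k])\big|\le d\,\Psi(2^{-J})+d\sqrt\eta\,\Psi_Z(2^{-J}).$$
Letting $J\to\infty$ proves the theorem along powers of two. The general case follows because the maximum is monotone in the side length. ∎

### 4.3. Quadratic sums along a random dyadic order

For an integrable variable $V$ and a site $t$, put
$$\Pi_tV=\int\mathbb E[V\mid X_u:u\preceq_\omega t]\,d\omega .$$
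This operator is positive and preserves means. The law of $\prec_\omega$ is translation invariant, so $(\Pi_tv_t^r)_t$ is a stationary field. Define
$$\tau_r=2^{d+1}\,\mathbb E[\Pi_0v_0^r\mid\mathcal I].$$
These variables decrease in $r$, and their means tend to $0$ by Lemma 5.

*Proof of Proposition 6.* Fix $r$, a nonempty pattern $A$, and $0<\varepsilon\le1/15$. Let $\beta=M^2\max_c|A_c|^2$. Then $\beta\le b^2$, and $\beta\le b^2/n^2$ if $A$ is thin. With $s$ and $t$ ranging over $A_c$, put
$$f_c=\sum_{|s-t|>r}Y_sY_t,\qquad\nu_c=\sum_{|s-t|\le r}|Y_sY_t|,\qquad w_t=\sum_{s:\,|s-t|>r}\big|Y_s\,\mathbb E[Y_t\mid\mathcal G_{t,|s-t|}]\big| .$$
We have $|f_c|\le\beta$, $\nu_c\le\beta$ and $w_t\le|A_c|M^2$. Since $f_c+\nu_c\ge Y(A_c)^2\ge0$, we also have $|f_c|\le f_c+2\nu_c$. Finally,
$$w_t\le v_t^r+e_t,\qquad e_t=M\sum_{s\in c\setminus\{t\}}\mathbb E\big[|X_t-Y_t|\,\big|\,\mathcal G_{t,|s-t|}\big],\qquad\mathbb Ee_t\le b\gamma. \tag{9}$$

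Split the cells into $8^d$ classes according to their position modulo $8p$, and fix one class. Call $\omega$ *good* if each cell $c$ of the class lies in a cube $\hat c$ of $\omega$ of side $8p$, at distance at least $p$ from the complement of $\hat c$. By periodicity this is one condition per coordinate, so it has probability at least $2^{-d}$. The cubes $\hat c$ are distinct.

Fix a good $\omega$. Let $\mathcal F_c^-$ be generated by the $X_u$ with $u$ preceding $\hat c$ for $\prec_\omega$, and let $\mathcal F_c^+$ also include the sites of $\hat c$. Since cubes are intervals, $\mathcal F_c^+\subset\mathcal F_{c'}^-$ when $\hat c$ precedes $\hat c'$. Put
$$W_c=\sum_{t\in A_c}\mathbb E[w_t\mid X_u:u\preceq_\omega t]\in[0,\beta].$$
The variables $f_c$, $\nu_c$ and $W_c$ are $\mathcal F_c^+$-measurable.

Write $\mathbb E_c$ for expectation given $\mathcal F_c^-$. For distinct $s,t\in c$, we have $\mathcal F_c^-\subset\mathcal G_{t,|s-t|}$, and $Y_s$ is $\mathcal G_{t,|s-t|}$-measurable. Hence
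$$|\mathbb E_cf_c|\le\mathbb E_cW_c,\qquad\mathbb E_c|f_c|\le\mathbb E_c(W_c+2\nu_c).$$

Put $z=\varepsilon/\beta$ and $\Delta_c=\pm f_c-2W_c-7\varepsilon\nu_c$. Then $|z\Delta_c|\le1$ and $\Delta_c^2\le3\beta(|f_c|+4W_c+49\varepsilon^2\nu_c)$. Using $e^x\le1+x+x^2$ for $|x|\le1$, we get
$$\mathbb E_ce^{z\Delta_c}\le1+z\Big((15\varepsilon-1)\,\mathbb E_cW_c+\varepsilon\,(147\varepsilon^2-1)\,\mathbb E_c\nu_c\Big)\le1 .$$
Thus $\mathbb E\exp(z\sum_c\Delta_c)\le1$, where the sum is over the class.

Only $W_c$ depends on $\omega$. Its average over good $\omega$ is at most $2^d\sum_{t\in c}\Pi_t(v_t^r+e_t)$. Average over good $\omega$ with Jensen's inequality, apply Markov's inequality, and add up the classes. Except on an event of probability at most $2\cdot8^d\exp(-\varepsilon^2N/\beta)$,
$$|F_r(A)|\le2^{d+1}\sum_{t\in\Lambda_n}\Pi_t(v_t^r+e_t)+7\varepsilon\sum_{t\in\Lambda_n}h_t^r+8^d\varepsilon N. \tag{10}$$

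By (2), these probabilities are summable over $A\in\mathcal A_n$ and over $n$. Indeed, each is eventually smaller than any given power of $1/n$, and smaller than $e^{-n^2}$ for a thin pattern.

The right side of (10) does not depend on $A$. The variable $N^{-1}\sum\Pi_te_t$ has mean at most $b\gamma$, which is summable, so it tends to $0$ almost surely. Apply the ergodic theorem to the other two sums, and let $\varepsilon\to0$. ∎

### 4.4. The maximal inequality

*Proof of Proposition 7.* By (4), we may replace $X$ by $Y$. Split the cells into $2^d$ classes according to their position modulo $2p$. It suffices to treat one class $\mathcal C$. Distinct cells of $\mathcal C$ are at distance greater than $p\ge q$. For a set $E$, define the vectors
$$V(E)=\big(Y(c\cap\Gamma_n\cap E)\big)_{c\in\mathcal C},\qquad U(k)=V([k]),$$
and let $\|\cdot\|$ be the Euclidean norm. We must bound $\max_k|\sum_cU_c(k)|$.

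*Step 1: the size of $U(k)$.* Put
$$\Phi(\delta)=\inf_{r,K\in\mathbb N}\big\{\tau_r+K\delta+\mathbb E[(h_0^r-K)_+\mid\mathcal I]\big\}.$$
Then $\Phi(\delta)\to0$ almost surely as $\delta\to0$. We claim that
$$\limsup_nN^{-1}\max_k\|U(k)\|^2\le2^d(d+1)^2\,\Phi(\delta)\quad\text{a.s.} \tag{11}$$

Write each cell as $c=o_c+[p]^d$. A box $E\subset[p]^d$ defines the pattern $A_c=(o_c+E)\cap\Gamma_n$, and
$$\sum_cY(A_c)^2\le F_r(A)+\sum_{t\in\Gamma_n}h_t^r .$$
Let $l=\lceil p/n\rceil$. We use two kinds of boxes:

- the boxes $[x]$ with all $x_i$ multiples of $l$, of which there are at most $(n+1)^d$;
- the boxes with one side shorter than $l$, of which there are at most $N^2$, and whose patterns are thin.

Every $[x]\subset[p]^d$ is a disjoint union of at most one box of the first kind and at most $d$ boxes of the second. For given $k$, each set $c\cap[k]$ is empty or equal to $o_c+[x]$, where $x$ takes at most $2^d$ values as $c$ varies. Proposition 6 and (5) now give (11).

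*Step 2: a net of polynomial size in $n$.* A *dyadic box* is a product of dyadic subintervals of $[2^n]$. There are at most $2^dN$ of them, and each site lies in $(n+1)^d$ of them. Put $H=\sum_D\|V(D)\|^2$, summed over the dyadic boxes.

For a subset $A$ of a cell, (9) with $r=0$ gives
$$\mathbb EY(A)^2\le|A|\,(\mathbb EX_0^2+\mathbb Ev_0^0+b\gamma)\le C|A| .$$
Hence $\mathbb EH\le Cn^dN$, and the event $\Omega_n=\{H\le n^{3d+4}N\}$ fails with probability at most $Cn^{-2d-4}$.

Call $D$ *heavy* if $\|V(D)\|^2>Nn^{-4d}$, and *light* otherwise. The binary expansions of the $k_i$ split $[k]$ into at most $n^d$ dyadic boxes. Let $U'(k)$ be the sum of the $V(D)$ over the heavy ones. Then
$$\|U(k)-U'(k)\|\le\sqrt N\,n^{-d},$$
and the coordinates of $U'(k)$ are bounded by $b$ in absolute value.

A given dyadic interval occurs in the decomposition of $[k_i]$ exactly when $k_i$ lies in a certain interval. On $\Omega_n$ there are at most $n^{7d+4}$ heavy boxes. So on $\Omega_n$ the set $\mathcal N=\{U'(k):k\in\Lambda_n\}$ has at most $(2n^{7d+4}+1)^d$ elements.

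*Step 3: a localized Rademacher bound.* Give each $c\in\mathcal C$ two fair signs $\rho_c$ and $\varepsilon_c$, all independent of each other and of the field. Let $P=\{c:\rho_c=1\}$. Fix $y>0$, put $\mu=C_0\sqrt y\,\lambda_n$, and define
$$\mathcal E=\Big\{\max_k\sum_{c\in P}U_c(k)^2\le yN\Big\},\qquad\Theta=\max_k\Big|\sum_{c\notin P}\varepsilon_cU_c(k)\Big| .$$
We claim that, for a large enough $C_0=C_0(d)$ and all large $n$,
$$\mathbb P(\mathcal E\cap\{\Theta>\mu\})\le Cn^{-2d-4}. \tag{12}$$
Condition on a realization of the field in $\Omega_n$. There are two cases.

Suppose first that some $u\in\mathcal N$ has $\|u\|^2>8yN$. On $\mathcal E$, Step 2 gives $\sum_{c\in P}u_c^2\le2yN\le\|u\|^2/4$ for large $n$. The terms $u_c^2\mathbf 1_{\{c\in P\}}$ are independent, lie in $[0,b^2]$, and have total mean $\|u\|^2/2$. By Chernoff's bound, $\mathcal E$ has conditional probability at most $\exp(-yN/(2b^2))$. By (2), this is eventually less than $n^{-2d-4}$.

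Suppose next that $\|u\|^2\le8yN$ for all $u\in\mathcal N$. If $\Theta>\mu$, then one of the following holds:

- $|\sum_{c\notin P}\varepsilon_cu_c|>\mu/2$ for some $u\in\mathcal N$;
- $|\sum_{c\notin P}\varepsilon_cV_c(D)|>\mu/(2n^d)$ for some light $D$.

By Hoeffding's inequality, the conditional probability of this is at most
$$2|\mathcal N|\,n^{-C_0^2/64}+2^{d+1}N\exp\big(-C_0^2\,y\,n^{2d}\log n/8\big).$$
This proves (12).

The dyadic decomposition also gives $\mathbb E\Theta^2\le n^d\,\mathbb EH\le Cn^{2d}N$. By (12) and the Cauchy–Schwarz inequality,
$$\mathbb E[(\Theta-\mu)_+\mathbf 1_{\mathcal E}]\le C\sqrt N\,n^{-2}. \tag{13}$$

*Step 4: removing the signs.* Fix the signs, and let $P_\pm=\{c\notin P:\varepsilon_c=\pm1\}$. Let $\mathcal H$ be generated by the field on the cells of $P\cup P_+$. Then $\mathcal E\in\mathcal H$, and for every $k$,
$$\sum_{c\in P_+}U_c(k)=\mathbb E\Big[\sum_{c\notin P}\varepsilon_cU_c(k)\,\Big|\,\mathcal H\Big]+\sum_{c\in P_-}\mathbb E[U_c(k)\mid\mathcal H].$$
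Therefore $\Theta_+:=\max_k|\sum_{c\in P_+}U_c(k)|$ satisfies
$$\Theta_+\le\mathbb E[\Theta\mid\mathcal H]+\sum_{c\in P_-}\sum_{t\in c}\big|\mathbb E[Y_t\mid\mathcal H]\big| .$$
By (3), the last sum has mean at most $N\gamma$. Apply Jensen's inequality, average over the signs, and use (13). This gives
$$\mathbb P(\mathcal E\cap\{\Theta_+>2\mu\})\le\mu^{-1}\big(C\sqrt N\,n^{-2}+N\gamma\big).$$

The pairs $(\rho_c,\varepsilon_c)$ split $\mathcal C$ into four groups. By symmetry, the same bound holds for each group, with $\mathcal E$ defined from the cells of opposite sign $\rho$. Both versions of $\mathcal E$ hold when $\max_k\|U(k)\|^2\le yN$. Hence
$$\mathbb P\Big(\max_k\Big|\sum_cU_c(k)\Big|>8C_0\sqrt y\,\lambda_n,\ \ \max_k\|U(k)\|^2\le yN\Big)\le\frac{4\,(C\sqrt N\,n^{-2}+N\gamma)}{C_0\sqrt y\,\lambda_n}.$$
The right side is summable by (2). Apply the Borel–Cantelli lemma for every rational $y>0$, and combine with (11). The proposition follows with $\Psi=C\sqrt\Phi$. ∎
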